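\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
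\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}

\title[Nakajima classes and Higgs bundles]{Nakajima classes, generalized Kummer varieties and the number of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the polynomials counting stable parabolic Higgs bundles on a curve over $\FF_q$. We prove that their values at $q=1$ are given by intersection numbers of Nakajima classes and characteristic classes on generalized Kummer varieties. We obtain a formula for the Euler characteristic of every generic character variety of a punctured sphere. We also recover genus zero Hurwitz numbers and all Chern numbers of generalized Kummer varieties from these polynomials.
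\end{abstract}
\maketitle

\section{Introduction}

Let $S^{[n]}$ be the Hilbert scheme of $n$ points on a smooth complex surface $S$. Its cohomology contains two families of distinguished classes. The first is produced by the creation operators $\qq_m$ of Nakajima and Grojnowski \cite{Nak1,Gro}. The second consists of characteristic classes of the tautological bundle $\V_n$ and of the tangent bundle $T_n$. Lehn \cite{Lehn} expressed the Chern classes of $\V_n$ through the creation operators. Koncki and Zielenkiewicz \cite{KZ} solved the opposite problem for the plane, by pushing forward from the nested Hilbert scheme in equivariant K-theory.

The cup products of these classes are less well understood, and even their signs are the subject of conjectures. For the plane, the equivariant products of Nakajima classes are the Jack connection coefficients, whose positivity is the $b$-conjecture of Goulden and Jackson \cite{GJ1}, see \cite{Moz}. For the tangent bundle, it is conjectured that all Chern numbers of the generalized Kummer varieties which involve only even Chern classes are positive, see \cite{NW,OSV}.

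In this paper we show that both kinds of intersection numbers govern a counting problem over finite fields. Let $\Sigma$ be a curve of genus $g$ over $\FF_q$ with $k$ marked points, and let $\sigma_j,q/\sigma_j$ be its Frobenius eigenvalues. Let $\bmu=(\mu^1,\dots,\mu^k)$ be a tuple of partitions of $n$. We count stable Higgs bundles of rank $n$ and coprime degree with nilpotent residues, and weight the $i$-th residue by the Green function of type $\mu^i$. Up to a power of $q$, the result is a Laurent polynomial $A_\bmu(q,\sigma)$. The numbers of parabolic Higgs bundles of all types are linear combinations of these counts. We write $\bar A_\bmu$ for the sum of $A_\bmu$ and the standard multiple cover terms \eqref{eq:cover}. These terms are absent when $n$ and the parts of $\bmu$ have no common divisor, in which case we call $\bmu$ primitive.

Let $K_n$ be the generalized Kummer variety of dimension $2n-2$, which lies in the Hilbert scheme of $n$ points on an abelian surface. We use the classes
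\begin{equation}\label{eq:classes}
\begin{gathered}
\Theta_\mu=\prod_j\frac{\qq_{\mu_j}}{\mu_j}\,\mathbf 1\,,\qquad
v_n=e^{c_1(\V_n)/2}\sqrt{\td(T_n)}\,,\\
\Lambda_n(\sigma)=e^{-c_1(\V_n)}\sum_{i=0}^{2n}(-\sigma)^{i-n}\ch(\Lambda^iT_n^*)\,.
\end{gathered}
\end{equation}
The following is our main theorem.

\begin{thm*}[\ref{tw:main}]
For all $g,k\ge0$ and all $\bmu$ we have
$$\bar A_\bmu(1,\sigma)=\frac{(-1)^{n-1}}{n^4}\int_{K_n}v_n^{2-k}\cdot\prod_{j=1}^g\Lambda_n(\sigma_j)\cdot\prod_{i=1}^k\Theta_{\mu^i}\,.$$
\end{thm*}

Euler characteristics of generic character varieties were studied in \cite{HRV,HLRV}, where closed formulas are found in positive genus. The theorem gives a formula in genus zero for all semisimple local monodromies (Corollary \ref{cor:Euler}). In the other direction, it shows that the counts of Higgs bundles determine the cobordism class of $K_n$.

\begin{cor*}[\ref{cor:Euler} and \ref{cor:Chern}]
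The generic $\mathrm{GL}_n$ character variety of a sphere with $k\ge1$ punctures and regular semisimple local monodromies has Euler characteristic
$$(-1)^{n-1}\frac{n!^k}{n^4}\int_{K_n}v_n^{2-k}\,.$$
For $k=0$, $g\ge1$ and $w_j=2-\sigma_j-\sigma_j^{-1}$ we have
$$\bar A_n(1,\sigma)=\frac1{n^4}\sum_{a_1+\dots+a_g=n-1}\Big(\int_{K_n}c_{2a_1}\cdots c_{2a_g}\Big)\prod_{j=1}^gw_j^{n-a_j}+(\text{higher terms in }w)\,.$$
\end{cor*}

When $g=0$ and the parts of $\bmu$ are large, the integral in the theorem vanishes for dimension reasons. We then bound the order of vanishing at $q=1$ from below and compute the first coefficient which can be nonzero. We state the result here for three punctures; the general case is Theorem \ref{tw:leading}.

\begin{thm*}[\ref{tw:dessins}]
Let $g=0$, $k=3$ and $\delta=n+2-\sum_i\ell(\mu^i)\ge0$. Then
$$\bar A_\bmu(q)=\frac{|\Aut\bmu|}{n}\cdot h_\bmu\cdot(q-1)^\delta+O\big((q-1)^{\delta+1}\big)\,,$$
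where $h_\bmu$ is the coefficient of $b^\delta$ in the Goulden--Jackson polynomial of $\bmu$. For $\delta=0$ it is the number of rooted hypermaps of type $\bmu$ on the sphere. For $\delta=1$ it is their number on the real projective plane. For $\delta=2$ it is their number on the Klein bottle minus their number on the torus.
\end{thm*}

The two positivity conjectures thus predict the signs of leading Taylor coefficients of point counts. We do not prove either conjecture, see Remark \ref{rem:open}.

Our proofs rely on Mellit's theorems \cite{Mel1,Mel2,Mel3}, which build on \cite{Sch,MS} and express $A_\bmu$ through Macdonald polynomials. The meaning of Mellit's series in the K-theory of Hilbert schemes is explained in \cite{CDDP}. The passage from Macdonald to Jack polynomials in a series with three alphabets appears in \cite{BD}. The idea of reading integrals over $K_n$ from a logarithm is due to Nieper-Wi{\ss}kirchen \cite{NW}, who treated Chern numbers. To include Nakajima classes, we follow the strategy of \cite{KZ} on an arbitrary surface.

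Sections \ref{s:partitions} and \ref{s:hilb} fix the notation. In Section \ref{s:nested} we use the nested Hilbert scheme to write Nakajima classes as universal tautological expressions. Section \ref{s:kummer} compares the plane with $K_n$. Section \ref{s:higgs} introduces the polynomials $A_\bmu$. The two theorems above are proved in Sections \ref{s:value} and \ref{s:leading}, and the appendix contains examples.

\section{Partitions and symmetric functions}\label{s:partitions}

We follow the notation of \cite{Mac}. A box of a partition $\lambda$ has arm length $a$, leg length $l$ and hook length $h=a+l+1$. Sums and products involving these letters run over the boxes of $\lambda$. We set
$$n(\lambda)=\sum l\,,\qquad c(\lambda)=\sum(a-l)\,,\qquad z_\mu=|\Aut\mu|\cdot\prod_j\mu_j\,,$$
where $\Aut\mu$ is the group permuting equal parts of $\mu$.

\begin{df}
Fix $k\ge0$. A \emph{type} $\bmu$ consists of an integer $n$, called the rank, and $k$ partitions $\mu^1,\dots,\mu^k$ of $n$. We write $\ell(\bmu)$ for the total number of parts. The symbols $z_\bmu$ and $|\Aut\bmu|$ denote products over $i$. If $r$ divides $n$ and all the parts, we write $r\mid\bmu$ and denote the divided type by $\bmu/r$.
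\end{df}

We use symmetric functions in $k$ alphabets $X_1,\dots,X_k$, with the Hall scalar product and the involution $\omega$ acting in each of them. We set $p_\bmu=\prod_ip_{\mu^i}[X_i]$ and define $h_\bmu[X]$ and $e_\bmu[X]$ in the same way. Coefficients of generating series are normalized by
$$F=\sum_\bmu[F]_\bmu\cdot\tau^n\frac{p_\bmu}{z_\bmu}\,.$$

Let $J_\lambda[X;q,t]$ be the integral Macdonald polynomial, and let
$$\tilde H_\lambda[X;q,t]=t^{n(\lambda)}J_\lambda\Big[\frac X{1-t^{-1}};q,t^{-1}\Big]$$
be the modified one. For partitions $\lambda,\mu$ of $n$ we consider the polynomial
$$M_{\lambda\mu}(q,t)=\langle\omega\tilde H_\lambda,p_\mu\rangle=(-1)^{n-\ell(\mu)}\langle\tilde H_\lambda,p_\mu\rangle\,.$$
Write $J^{(\alpha)}_\lambda=\sum_\mu\theta^\lambda_\mu(\alpha)p_\mu$ for the Jack polynomial. By \cite[VI.8 and VI.10]{Mac}, for $\alpha>0$ we have
\begin{equation}\label{eq:special}
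J_\lambda[X;q,q]=s_\lambda\prod(1-q^h)\,,\qquad
\lim_{t\to1}\frac{J_\lambda[X;t^\alpha,t]}{(1-t)^n}=J^{(\alpha)}_\lambda\,.
\end{equation}
In particular $z_\mu\theta^\lambda_\mu(1)=\chi^\lambda_\mu\prod h$, where $\chi^\lambda$ is the irreducible character of the symmetric group.

\section{Hilbert schemes of points}\label{s:hilb}

\subsection{Nakajima classes}
Cohomology has rational coefficients, and surfaces may be disconnected. Let $\I_n$ be the universal ideal sheaf on $S^{[n]}\times S$. The operator $\qq_m$ is given by the fundamental class of the correspondence which adds a subscheme of length $m$ at an arbitrary point of $S$. The vacuum $\mathbf 1$ is the unit of $H^*(S^{[0]})$.

Let $X_\mu\subset S^{[n]}$ be the closure of the locus of subschemes whose local lengths are the parts of $\mu$. The class $\Theta_\mu$ from \eqref{eq:classes} equals $|\Aut\mu|\cdot[X_\mu]/\prod_j\mu_j$ and has degree $2(n-\ell(\mu))$. We have
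\begin{equation}\label{eq:exp}
\sum_\mu\Theta_\mu\frac{p_\mu}{z_\mu}=\exp\Big(\sum_{m\ge1}\frac{\qq_mp_m}{m^2}\Big)\mathbf 1\,.
\end{equation}
We abbreviate the cup product $\Theta_{\mu^1}\cdots\Theta_{\mu^k}$ to $\Theta_\bmu$.

\begin{df}
Let $R$ be a commutative $\QQ$-algebra. A \emph{multiplicative family} is a sequence of classes
$$\Phi_n=\beta^n\cdot e^{\gamma c_1(\V_n)}\cdot\prod_yf(y)\,,$$
where $\beta,\gamma\in R$, $f\in R[[y]]$, and $y$ runs over the Chern roots of $T_n$.
\end{df}

The classes $v_n^{\pm1}$ and $\Lambda_n(\sigma)$ form multiplicative families, and so do their products.

\subsection{Torus action on the plane}
Let $\Hilb_n=(\CC^2)^{[n]}$, and let $t_1,t_2$ be the weights of $(\CC^*)^2$ on the plane. Fixed points correspond to partitions $\lambda$ of $n$. Each box of $\lambda$ contributes the two tangent weights
\begin{equation}\label{eq:weights}
(a+1)t_1-lt_2\,,\qquad -at_1+(l+1)t_2\,.
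\end{equation}
We denote the product of all the weights by $\eu_\lambda$. We have
\begin{equation}\label{eq:restr}
c_1(\V_n)_{|\lambda}=-\sum(at_1+lt_2)\,,\qquad
(\Theta_\mu)_{|\lambda}=|\Aut\mu|\cdot(-t_2)^{n-\ell(\mu)}\cdot\theta^\lambda_\mu(-t_1/t_2)\,.
\end{equation}
The second formula is the identification of fixed points with Jack polynomials \cite{Nak2,LQW}. It is stated in this normalization in the proof of \cite[Theorem 2.6]{Moz}.

For a multiplicative family $\Phi$ we define a series $Z^\Phi$ by
$$[Z^\Phi]_\bmu=\int_{\Hilb_n}\Phi_n\Theta_\bmu=\sum_{|\lambda|=n}\frac{(\Phi_n\Theta_\bmu)_{|\lambda}}{\eu_\lambda}\,.$$
Every coefficient of $Z^\Phi$ or $\log Z^\Phi$ is a formal sum of homogeneous rational functions in $t_1,t_2$, with degrees bounded below. Their denominators are products of the weights \eqref{eq:weights}, so we may substitute $(t_1,t_2)=(x,-x)$.

\section{Nested Hilbert scheme and universality}\label{s:nested}

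In this section $S$ is projective.

\begin{df}
Consider a polynomial with rational coefficients, independent of $S$, in the Chern classes of the pullbacks of $\I_n$, $\OO_\Delta$ and $T_S$ along the projections from $S^{[n]}\times S^m$. Here $\Delta\subset S\times S$ is the diagonal. A class on $S^{[n]}$ is \emph{universal} if it is a finite sum of pushforwards of such polynomials.
\end{df}

Universal classes form a ring. It contains $c_1(\V_n)$ by the Grothendieck--Riemann--Roch theorem.

The nested Hilbert scheme $S^{[n,n+1]}$ is smooth of dimension $2n+2$, and pairs of reduced subschemes are dense in it. Let $p$ and $\pi$ be its projections to $S^{[n]}$ and $S^{[n+1]}$, and let $\rho$ be the map to $S$ recording the added point. Let $\Q$ be the kernel of $\pi^*\V_{n+1}\to p^*\V_n$. The next lemma is known, cf. \cite{Neg}, and its version for the plane is the basic formula of \cite{KZ}.

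\begin{lemma}\label{lem:push}
For $j\ge0$ we have
$$(\pi,\rho)_*\big(-c_1(\Q)-\rho^*K_S\big)^j=c_{j+2}(\I_{n+1})\,.$$
\end{lemma}
\begin{proof}
Choose a resolution $0\to\mathcal A\to\mathcal B\to\I_{n+1}\to0$ by vector bundles of ranks $r$ and $r+1$. At a point $(\xi,x)$ the kernel of $\mathcal A\to\mathcal B$ is $\Tor_2(\OO_\xi,\CC_x)$. The Koszul complex identifies it with the socle of $\OO_{\xi,x}$ tensored with $\omega_{S,x}$. Subschemes of colength one in $\xi$ correspond to lines in these socles.

Let $\PP(\mathcal A)$ be the bundle of lines, and let $W\subset\PP(\mathcal A)$ be the zero scheme of $\OO(-1)\to\mathcal B$. The line subbundle $\Q\otimes\rho^*\omega_S\subset(\pi,\rho)^*\mathcal A$ defines a bijective morphism $S^{[n,n+1]}\to W$. Hence $W$ has the expected dimension
$$(2n+4)+(r-1)-(r+1)=2n+2\,.$$
It is reduced over reduced subschemes $\xi$, since there $\I_{n+1}$ is the ideal of a smooth subvariety of codimension two. So the fundamental class of $S^{[n,n+1]}$ maps to $c_{r+1}(\mathcal B(1))$. The pushforward of $c_1(\OO(1))^j\cdot c_{r+1}(\mathcal B(1))$ from $\PP(\mathcal A)$ equals
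\[\sum_ic_i(\mathcal B)\,c_{j+2-i}(-\mathcal A)=c_{j+2}(\I_{n+1})\,.\qedhere\]
\end{proof}

\begin{pro}\label{pro:universal}
The classes $\Theta_\mu$ are universal.
\end{pro}
\begin{proof}
In the K-theory of $S^{[n,n+1]}\times S$ we have
$$p^*\I_n=\pi^*\I_{n+1}+\Q\otimes(\rho\times\mathrm{id})^*\OO_\Delta\,.$$
Take a polynomial defining a universal class on $S^{[n]}$ and pull it back to $S^{[n,n+1]}\times S^m$. By the above equation it becomes a polynomial in $c_1(\Q)$, whose coefficients are polynomials of the same kind on $S^{[n+1]}\times S^{m+1}$. Lemma \ref{lem:push} and the projection formula show that $\qq_1=\pi_*p^*$ preserves universal classes.

Let $\partial$ be multiplication by $c_1(\V_n)$. By \cite[Theorem 3.10]{Lehn} we have $[[\partial,\qq_1],\qq_m]=\pm m\,\qq_{m+1}$, with a sign independent of $S$. Therefore every $\qq_m$ preserves universal classes.
\end{proof}

For a line bundle $L$ on $S$, let $L_{(n)}\in H^2(S^{[n]})$ be the class induced by the sum of the pullbacks of $c_1(L)$ to $S^n$. We define a series $Z^\Phi(S,L)$ by
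$$[Z^\Phi(S,L)]_\bmu=\int_{S^{[n]}}\Phi_n\Theta_\bmu\,e^{L_{(n)}}\,.$$

\begin{cor}\label{cor:linear}
There are series $B_1,\dots,B_4$, independent of $(S,L)$, such that
$$\log Z^\Phi(S,L)=L^2\cdot B_1+LK_S\cdot B_2+K_S^2\cdot B_3+c_2(S)\cdot B_4\,.$$
\end{cor}
\begin{proof}
By \cite[Proposition 3.1 and the proof of Theorem 4.1]{EGL}, the integral of a universal class times a polynomial in the Chern classes of $T_n$, $\V_n$ and $L^{[n]}$ is a universal polynomial in the four numbers above. We have $L_{(n)}=c_1(L^{[n]})-c_1(\V_n)$. By Proposition \ref{pro:universal}, all coefficients of $\log Z^\Phi(S,L)$ are such polynomials.

Formula \eqref{eq:exp} shows that $Z^\Phi(S,L)$ is multiplicative under disjoint unions. The polynomials are therefore additive on the semigroup of quadruples realized by pairs $(S,L)$. This semigroup is Zariski dense in $\QQ^4$, so they are linear.
\end{proof}

\section{Generalized Kummer varieties}\label{s:kummer}

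Let $Y$ be an abelian surface. The variety $K_n\subset Y^{[n]}$ is the fibre over zero of the summation map. It is simply connected and holomorphically symplectic \cite{Bea}. Translation defines an \'etale cover
$$\nu:Y\times K_n\to Y^{[n]}$$
of degree $n^4$. Classes on $Y^{[n]}$ are restricted to $K_n$ without a change of notation.

\begin{pro}\label{pro:kummer}
Let $\Phi$ be a multiplicative family and $\bmu$ a type of rank $n\ge1$. The component of degree zero of $t_1t_2[\log Z^\Phi]_\bmu$ is the constant
$$\kappa=\frac1{n^4}\int_{K_n}\Phi_n\Theta_\bmu\,.$$
\end{pro}
\begin{proof}
We compute $[B_1]_\bmu$ on two surfaces.

First let $L$ be an ample line bundle on $Y$. By Corollary \ref{cor:linear} we have $Z^\Phi(Y,L^m)=\exp(m^2L^2B_1)$. Comparing the coefficients of $m^2$ gives
$$L^2\cdot[B_1]_\bmu=\frac12\int_{Y^{[n]}}\Phi_n\Theta_\bmu L_{(n)}^2\,.$$
The bundles $T_n,\V_n$ and the cycles $X_\mu$ are invariant under translations, so $\nu^*(\Phi_n\Theta_\bmu)$ is a pullback from $K_n$. As $H^1(K_n)=0$, the class $\nu^*L_{(n)}$ is the sum of $n\,c_1(L)$ and a class from $K_n$. Integration over $Y\times K_n$ yields
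\begin{equation}\label{eq:B1}
[B_1]_\bmu=n^2\kappa/2\,.
\end{equation}

Now let $(\CC^*)^3$ act on $\PP^2$ and on $\OO(1)$. At the $i$-th fixed point the line bundle has weight $u_i$, and the tangent weights are $u_i-u_j$ and $u_i-u_l$, where $\{i,j,l\}=\{0,1,2\}$. By localization and \eqref{eq:exp}, the equivariant version of $Z^\Phi(\PP^2,\OO(m))$ is a product of three copies of $Z^\Phi$, cf. \cite[Theorem 1.5]{Moz}. In the $i$-th copy $\tau$ is replaced by $\tau e^{mu_i}$. Put $G=[\log Z^\Phi]_\bmu$. Then
$$\sum_{i=0}^2e^{nmu_i}\,G(u_i-u_j,u_i-u_l)$$
is a power series in $u$ with constant term $[\log Z^\Phi(\PP^2,\OO(m))]_\bmu$.

Let $G_i$ be the component of degree $-2$ of $G(u_i-u_j,u_i-u_l)$. We take the coefficient of $m^2$ in the constant term and use \eqref{eq:B1}. The result is
$$\sum_iu_i^2G_i=\kappa\,.$$
The functions $G_i$ do not change when the same variable is added to all $u_i$. It follows that $\sum_iu_iG_i=0$ and $\sum_iG_i=0$. These three equations form a Vandermonde system, whose only solution is
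\[G_i=\frac\kappa{(u_i-u_j)(u_i-u_l)}\,.\qedhere\]
\end{proof}

\section{Counting Higgs bundles}\label{s:higgs}

\subsection{Mellit's formula}
Fix $g\ge0$ and variables $\sigma=(\sigma_1,\dots,\sigma_g)$. Let
$$N_\lambda(u)=\prod(q^a-u^{-1}t^{l+1})(q^{a+1}-ut^l)\,,\qquad
\Omega=\sum_\lambda\tau^{|\lambda|}\frac{\prod_jN_\lambda(\sigma_j)}{N_\lambda(1)}\prod_{i=1}^k\tilde H_\lambda[X_i;q,t]\,.$$
The Adams operator $\psi^r$ raises $q,t,\sigma_j,\tau$ and the letters of the alphabets to the $r$-th power. The series $\HH=\sum_{n\ge1}\HH_n(q,t,\sigma)\tau^n$ is defined by
\begin{equation}\label{eq:Log}
\log\Omega=\sum_{r\ge1}\frac1r\,\psi^r\Big(\frac{\HH}{(q-1)(1-t)}\Big)\,.
\end{equation}

Let $\Sigma$ be a smooth projective geometrically connected curve of genus $g$ over $\FF_q$, with distinct rational points $x_1,\dots,x_k$. Fix a degree coprime to $n$. Let $\mathcal N$ be the set of isomorphism classes of stable Higgs bundles
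$$\phi:E\to E\otimes\omega_\Sigma(x_1+\dots+x_k)$$
of rank $n$ and this degree, all of whose residues $\res_i\phi$ are nilpotent. We set $D=(g-1)n^2+k\binom n2+1$.

A \emph{parabolic structure of type $\bnu$} consists of a flag in each fibre $E_{x_i}$, whose successive quotients have dimensions $\nu^i_1,\nu^i_2,\dots$, and such that $\res_i\phi$ maps each step into the previous one. For small parabolic weights, parabolic stability coincides with the stability of $(E,\phi)$.

\begin{thm}[Mellit \cite{Mel1,Mel2,Mel3}]\label{tw:Mellit}
The coefficients of $\HH_n$ in the monomial basis belong to $\ZZ[q,t,\sigma_1^{\pm1},\dots,\sigma_g^{\pm1}]$. If $\sigma_j,q/\sigma_j$ are the Frobenius eigenvalues of $\Sigma$, then the number of elements of $\mathcal N$ equipped with a parabolic structure of type $\bnu$ is
$$q^{D-\sum_{i,j}\binom{\nu^i_j}2}\cdot\big\langle\HH_n(q,1,\sigma),h_\bnu[X]\big\rangle\,.$$
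\end{thm}

\begin{df}
For a type $\bmu$ of rank $n\ge1$ we set
$$A_\bmu(q,t,\sigma)=[\omega\HH]_\bmu\,,\qquad \bar A_\bmu(q,t,\sigma)=(q-1)(1-t)\cdot[\log\omega\Omega]_\bmu\,.$$
When the argument $t$ is omitted, it is equal to $1$.
\end{df}

Let $[r]_q=1+q+\dots+q^{r-1}$. Since $z_\bmu=r^{\ell(\bmu)}z_{\bmu/r}$, equation \eqref{eq:Log} is equivalent to
\begin{equation}\label{eq:cover}
\bar A_\bmu(q,t,\sigma)=\sum_{r\mid\bmu}(-1)^{k(n-n/r)}\frac{r^{\ell(\bmu)-1}}{[r]_q[r]_t}\,A_{\bmu/r}(q^r,t^r,\sigma^r)\,.
\end{equation}
In particular $\bar A_\bmu$ is regular at $q=t=1$. Inverting with the M\"obius function $\mob$, we get
\begin{equation}\label{eq:mob}
A_\bmu(1,\sigma)=\sum_{r\mid\bmu}\mob(r)\,(-1)^{k(n-n/r)}\,r^{\ell(\bmu)-3}\,\bar A_{\bmu/r}(1,\sigma^r)\,.
\end{equation}

\subsection{Green functions}
Let $N$ be a nilpotent endomorphism of $V=\FF_q^n$. Let $G_N$ be the symmetric function in which the coefficient of $m_\nu$ is the number of $N$-invariant flags of type $\nu$. It is a modified Hall--Littlewood polynomial, and $Q_\mu(N)=\langle G_N,p_\mu\rangle$ is the Green function, see \cite[III.7]{Mac}.

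\begin{pro}\label{pro:green}
We have
$$\sum_{(E,\phi)\in\mathcal N}\ \prod_{i=1}^kQ_{\mu^i}(\res_i\phi)=q^D\cdot A_\bmu(q,\sigma)\,.$$
\end{pro}
\begin{proof}
The number $\langle G_N,e_n\rangle$ is the value of the Steinberg character at $1+N$. It equals $q^{\binom n2}$ for $N=0$ and vanishes otherwise. From the definition we have
$$G_N[X+X']=\sum_{W}G_{N|W}[X]\cdot G_{N|(V/W)}[X']\,,$$
where $W$ runs over invariant subspaces. Thus $\langle G_N,e_\nu\rangle$ is $q^{\sum_j\binom{\nu_j}2}$ times the number of invariant flags of type $\nu$ on whose quotients $N$ acts by zero. Theorem \ref{tw:Mellit} gives
$$\Big\langle\sum_{\mathcal N}\prod_iG_{\res_i\phi}[X_i],\,e_\bnu[X]\Big\rangle=q^D\big\langle\omega\HH_n(q,1,\sigma),e_\bnu[X]\big\rangle\,.$$
The functions $e_\bnu[X]$ form a basis, so we may replace them by $p_\bmu$.
\end{proof}

\begin{rem}
Pairings of $\HH_n$ with power sums also give traces of the Weyl group on the cohomology of character varieties, see \cite{Bal}. We do not use this interpretation.
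\end{rem}

\section{Formula for the value at $q=1$}\label{s:value}

Point counts are obtained on the line $t=1$. By regularity we may approach $q=t=1$ along the curve $qt=1$ instead, where $\Omega$ becomes a series of the form $Z^\Phi$. Let
$$\varsigma(y)=\frac{e^{y/2}-e^{-y/2}}y\,.$$

\begin{lemma}\label{lem:symplectic}
Set $q=e^x$, $t=e^{-x}$ and $(t_1,t_2)=(x,-x)$. For partitions $\lambda,\mu$ of $n$ we have
$$N_\lambda(u)=\Lambda_n(u)_{|\lambda}\,,\qquad N_\lambda(1)=(-1)^n\eu_\lambda\cdot(v_n^{-2})_{|\lambda}\,,\qquad M_{\lambda\mu}=\frac{(\Theta_\mu v_n^{-1})_{|\lambda}}{\prod_j\varsigma(\mu_jx)}\,.$$
\end{lemma}
\begin{proof}
The tangent weights become $\pm hx$, and $c_1(\V_n)_{|\lambda}=-c(\lambda)x$. Therefore
$$(v_n^{-1})_{|\lambda}=q^{c(\lambda)/2}\prod\varsigma(hx)\,,\qquad \eu_\lambda=(-1)^n\prod(hx)^2\,.$$
The factor of $N_\lambda(u)$ corresponding to one box is
$$q^{a-l}(q^h+q^{-h}-u-u^{-1})=q^{a-l}(-u)^{-1}(1-uq^h)(1-uq^{-h})\,.$$
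This proves the first formula. For $u=1$ the factor is $q^{a-l}(hx)^2\varsigma(hx)^2$, which proves the second.

By \eqref{eq:special} and the equality $\sum h-n-2n(\lambda)=c(\lambda)$ we have
$$M_{\lambda\mu}=q^{-n(\lambda)}\chi^\lambda_\mu\frac{\prod(q^h-1)}{\prod_j(q^{\mu_j}-1)}
=x^{n-\ell(\mu)}\frac{\chi^\lambda_\mu\prod h}{\prod_j\mu_j}\cdot\frac{q^{c(\lambda)/2}\prod\varsigma(hx)}{\prod_j\varsigma(\mu_jx)}\,.$$
By \eqref{eq:restr}, the part of the right hand side before the dot is $(\Theta_\mu)_{|\lambda}$.
\end{proof}

\begin{thm}\label{tw:main}
For all $g,k\ge0$ and every type $\bmu$ of rank $n\ge1$ we have
$$\bar A_\bmu(1,\sigma)=\frac{(-1)^{n-1}}{n^4}\int_{K_n}v_n^{2-k}\cdot\prod_{j=1}^g\Lambda_n(\sigma_j)\cdot\Theta_\bmu\,.$$
\end{thm}
\begin{proof}
Consider the multiplicative family
$$\Phi_n=(-1)^nv_n^{2-k}\prod_j\Lambda_n(\sigma_j)$$
over $R=\QQ[\sigma_1^{\pm1},\dots,\sigma_g^{\pm1}]$, and specialize the variables as in Lemma \ref{lem:symplectic}. By that lemma, $\omega\Omega$ is obtained from $Z^\Phi$ by the substitution $p_m\mapsto p_m/\varsigma(mx)$ in each alphabet. This substitution is a ring homomorphism, so it commutes with the logarithm. Moreover $(q-1)(1-t)=-t_1t_2\,\varsigma(x)^2$. Hence
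$$\bar A_\bmu(e^x,e^{-x},\sigma)=-\frac{\varsigma(x)^2}{\prod_{i,j}\varsigma(\mu^i_jx)}\cdot\big(t_1t_2[\log Z^\Phi]_\bmu\big)(x,-x)\,.$$
By \eqref{eq:cover}, the left hand side is a power series in $x$ with constant term $\bar A_\bmu(1,\sigma)$. The fraction is a power series with constant term $1$. So the last factor is a power series too, and Proposition \ref{pro:kummer} gives its constant term.
\end{proof}

Let $\mathcal M_\bnu$ be the $\mathrm{GL}_n$ character variety of a sphere with $k\ge1$ punctures, for a generic tuple of semisimple conjugacy classes with eigenvalue multiplicities $\bnu$, see \cite{HLRV}.

\begin{cor}\label{cor:Euler}
We have
$$\chi(\mathcal M_\bnu)=\sum_\bmu\frac{\langle e_\bnu[X],p_\bmu\rangle}{z_\bmu}\sum_{r\mid\bmu}(-1)^{k(n-n/r)+n/r-1}\,\frac{\mob(r)\,r^{\ell(\bmu)+1}}{n^4}\int_{K_{n/r}}v_{n/r}^{2-k}\,\Theta_{\bmu/r}\,,$$
where $\bmu$ runs over the types of rank $n$. If all multiplicities are equal to one, then
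$$\chi(\mathcal M_\bnu)=(-1)^{n-1}\frac{n!^k}{n^4}\int_{K_n}v_n^{2-k}\,.$$
\end{cor}
\begin{proof}
By \cite[Theorem 1.2.3]{HLRV}, the E-polynomial of $\mathcal M_\bnu$ is a power of $q$ times $\langle\HH_n(q,q^{-1}),h_\bnu[X]\rangle$. At $q=1$ we get
$$\chi(\mathcal M_\bnu)=\sum_\bmu\frac{\langle e_\bnu[X],p_\bmu\rangle}{z_\bmu}A_\bmu(1)\,.$$
Now apply \eqref{eq:mob} and Theorem \ref{tw:main}. In the special case only $\mu^i=(1^n)$ contributes, and $\Theta_{(1^n)}=n!$.
\end{proof}

For $k=0$ a type is just its rank, and we write $A_n$ and $\bar A_n$.

\begin{cor}\label{cor:Chern}
Let $k=0$ and $g\ge1$. Then $\bar A_n(1,\sigma)=\sum_{r\mid n}r^{-3}A_{n/r}(1,\sigma^r)$ is a polynomial in the variables $w_j=2-\sigma_j-\sigma_j^{-1}$. It has no terms of degree less than $(g-1)n+1$, and its part of this degree is
$$\frac1{n^4}\sum_{a_1+\dots+a_g=n-1}\Big(\int_{K_n}c_{2a_1}(K_n)\cdots c_{2a_g}(K_n)\Big)\prod_{j=1}^gw_j^{n-a_j}\,.$$
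\end{cor}
\begin{proof}
On $K_n$ the Chern roots of $T_n$ are $0,0,\pm y_1,\dots,\pm y_{n-1}$. Therefore
$$\Lambda_n(\sigma_j)=e^{-c_1(\V_n)}\cdot w_j\prod_{i=1}^{n-1}(w_j+e^{y_i}+e^{-y_i}-2)\,.$$
The coefficient of $w_j^{n-a}$ is $(-1)^ac_{2a}(K_n)$ plus classes of higher degree. So the integral in Theorem \ref{tw:main} contains the monomial $\prod_jw_j^{n-a_j}$ only if $\sum_ja_j\le n-1$. In the case of equality only the lowest degree classes contribute, and their sign cancels the factor $(-1)^{n-1}$.
\end{proof}

For $g\ge n-1$ every product of even Chern classes of top degree occurs in this formula.

\begin{rem}
Let $g\ge2$. Divide \eqref{eq:mob} by $\prod_jw_j$ and set $w=0$. By Corollary \ref{cor:Chern} only the term $r=n$ survives, and it equals $\mob(n)\,n^{2g-3}$. This is the Euler characteristic of the $\mathrm{PGL}_n$ character variety found in \cite{HRV}.
\end{rem}

\section{Formula for the leading term}\label{s:leading}

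\subsection{Arbitrary curves}
We now keep both equivariant parameters. Take variables $s_1,\dots,s_g$ and the multiplicative family
$$\Psi_n=(-1)^{(g-1)n}\prod_{j=1}^g\prod_y(s_j-y)\,.$$
We define
$$C_\bmu(t_1,t_2,s)=-t_1t_2[\log Z^\Psi]_\bmu\,,\qquad \delta(\bmu)=(2g-2+k)n-\ell(\bmu)+2\,.$$
The function $C_\bmu$ is homogeneous of degree $\delta(\bmu)$. It is symmetric in $t_1,t_2$, because one can exchange the coordinates of the plane. For $g=0$ it is, up to a constant factor, the connected correlator of \cite{Moz}, whose polynomiality is proved in \cite{DF,Moz}.

\begin{thm}\label{tw:leading}
The function $C_\bmu$ is a polynomial, and
$$\bar A_\bmu(e^{t_1},e^{t_2},e^{s_1},\dots,e^{s_g})=C_\bmu(t_1,t_2,s)+\big(\text{terms of degree}>\delta(\bmu)\big)\,.$$
\end{thm}
\begin{proof}
Fix real numbers $t_1>0>t_2$ and $s_1,\dots,s_g$. Put $q=e^{\epsilon t_1}$, $t=e^{\epsilon t_2}$ and $\sigma_j=e^{\epsilon s_j}$. Then $q=(t^{-1})^\alpha$ with $\alpha=-t_1/t_2>0$, and $1-t^{-m}=m\epsilon t_2+O(\epsilon^2)$. Equations \eqref{eq:special} and \eqref{eq:restr} give
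$$M_{\lambda\mu}=\epsilon^{n-\ell(\mu)}\big((\Theta_\mu)_{|\lambda}+O(\epsilon)\big)\,.$$
Comparing the factors of $N_\lambda$ with the weights $y$ from \eqref{eq:weights}, we find
$$N_\lambda(\sigma_j)=(-\epsilon^2)^n\Big(\prod_y(s_j-y)+O(\epsilon)\Big)\,,\qquad N_\lambda(1)=(-\epsilon^2)^n\big(\eu_\lambda+O(\epsilon)\big)\,,$$
and $\eu_\lambda\neq0$. Summation over $\lambda$ yields
$$[\omega\Omega]_\bmu=\epsilon^{\delta(\bmu)-2}\big([Z^\Psi]_\bmu+O(\epsilon)\big)\,.$$
The exponent $\delta(\bmu)-2$ is additive under multiplication of the monomials $\tau^np_\bmu$. So the same relation holds between the logarithms. We multiply it by $(q-1)(1-t)=-\epsilon^2t_1t_2+O(\epsilon^3)$ and obtain
$$\bar A_\bmu=\epsilon^{\delta(\bmu)}\big(C_\bmu+O(\epsilon)\big)\,.$$
By \eqref{eq:cover}, the function $\bar A_\bmu(e^{t_1},e^{t_2},e^s)$ is analytic at the origin. We have computed its homogeneous components of degree at most $\delta(\bmu)$ on a nonempty open set, and this determines them.
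\end{proof}

\subsection{The projective line}
From now on $g=0$. Setting $t_2=0$ in Theorem \ref{tw:leading}, we get for $\delta=\delta(\bmu)\ge0$
\begin{equation}\label{eq:line}
\bar A_\bmu(q)=C_\bmu(1,0)\cdot(q-1)^\delta+O\big((q-1)^{\delta+1}\big)\,.
\end{equation}
At $(t_1,t_2)=(\alpha,-1)$ the number $(-1)^n\eu_\lambda$ is the squared norm $j_\lambda$ of the Jack polynomial. So \eqref{eq:restr} gives
\begin{equation}\label{eq:GJ}
C_\bmu(\alpha,-1)=\frac{|\Aut\bmu|}n\,h_\bmu(\alpha-1)\,,
\end{equation}
where the polynomials $h_\bmu(b)$ are defined by
$$\alpha\log\sum_\lambda\frac{\tau^{|\lambda|}}{j_\lambda}\prod_{i=1}^kJ_\lambda^{(\alpha)}[X_i]=\sum_\bmu\frac{h_\bmu(\alpha-1)}n\,\tau^np_\bmu\,.$$

A \emph{labelled cover of type $\bmu$} is a connected branched cover of $\PP^1(\CC)$ with profiles $\mu^i$ over $k$ given points and no other branching. In addition, the preimages of the $i$-th point are numbered so that the $j$-th one has multiplicity $\mu^i_j$. By the Riemann--Hurwitz formula, its genus is $\delta(\bmu)/2$.

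\begin{cor}\label{cor:Hurwitz}
Let $k\ge1$ and let $\bmu$ be primitive. If $\delta(\bmu)>0$, then the weighted number of Higgs bundles from Proposition \ref{pro:green} is divisible by $(q-1)^{\delta(\bmu)}$. If $\delta(\bmu)=0$, then it is congruent modulo $q-1$ to the number of labelled covers of type $\bmu$.
\end{cor}
\begin{proof}
We have $\bar A_\bmu=A_\bmu\in\ZZ[q]$, so the first claim follows from \eqref{eq:line}. If $\delta(\bmu)=0$, then $C_\bmu$ is constant and $A_\bmu(1)=C_\bmu(1,-1)$. By the Frobenius character formula, $h_\bmu(0)/n$ counts connected covers with weights inverse to the orders of their automorphism groups. By \eqref{eq:GJ}, $C_\bmu(1,-1)$ is the same count for labelled covers.

An automorphism of a labelled cover fixes every numbered point. Its order therefore divides all the parts of $\bmu$, so it is trivial.
\end{proof}

For $k=3$ the polynomials $h_\bmu(b)$ are those of Goulden and Jackson \cite{GJ1}. By \cite{GJ1,GJ2}, $h_\bmu(0)$ is the number of rooted hypermaps on orientable surfaces with vertex, hyperedge and face degrees $\mu^1,\mu^2,\mu^3$. The value $h_\bmu(1)$ is their number on all surfaces. These surfaces have Euler characteristic $2-\delta(\bmu)$. Write $m_\bmu(F)$ for the number of such hypermaps on a surface $F$.

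\begin{thm}\label{tw:dessins}
Let $g=0$, $k=3$ and $\delta=\delta(\bmu)\ge0$. Let $h_\bmu$ be the coefficient of $b^\delta$ in $h_\bmu(b)$. Then
$$\bar A_\bmu(q)=\frac{|\Aut\bmu|}n\cdot h_\bmu\cdot(q-1)^\delta+O\big((q-1)^{\delta+1}\big)\,,$$
and
$$h_\bmu=\begin{cases}
m_\bmu(\text{sphere})&\text{if }\delta=0\,,\\
m_\bmu(\text{projective plane})&\text{if }\delta=1\,,\\
m_\bmu(\text{Klein bottle})-m_\bmu(\text{torus})&\text{if }\delta=2\,.
\end{cases}$$
\end{thm}
\begin{proof}
The polynomial $C_\bmu$ is symmetric and homogeneous, so there are numbers $\gamma_i$ such that
$$\frac n{|\Aut\bmu|}\,C_\bmu=\sum_i\gamma_i(-t_1t_2)^i(t_1+t_2)^{\delta-2i}\,.$$
By \eqref{eq:GJ} we have $h_\bmu(b)=\sum_i\gamma_i(1+b)^ib^{\delta-2i}$. Hence $h_\bmu=\gamma_0$, and the first formula is \eqref{eq:line}. For $\delta\le1$ we have $\gamma_0=h_\bmu(1)$. For $\delta=2$ we have $\gamma_0=h_\bmu(1)-2h_\bmu(0)$.
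\end{proof}

\begin{rem}\label{rem:open}
The $b$-conjecture predicts that $h_\bmu\ge0$. The conjecture on Chern numbers predicts that the coefficients in Corollary \ref{cor:Chern} are positive. Our results do not imply these inequalities. The polynomials $A_\bmu$ count objects only when $q$ is a prime power, and this does not control their sign near $q=1$.
\end{rem}

\appendix
\section{Examples in low rank}

\begin{ex}
The surface $K_2$ is a Kummer K3 surface. The class $\Theta_{(2)}=-c_1(\V_2)$ is half the sum of the sixteen exceptional curves, and its square is $-8$. For regular semisimple monodromies Corollary \ref{cor:Euler} gives
$$\chi=2^{k-4}(k-1)(k-2)\,.$$
On $K_3$, with $c=c_1(\V_3)$, we have $c^4=324$, $c^2c_2=-324$, $c_2^2=756$ and $c_4=108$. Thus in rank three
$$\chi=2^{k-5}3^{k-3}(k-1)(k-2)(9k^2-27k+16)\,.$$
For $(n,k)=(2,4)$ and $(3,3)$ we obtain $6$ and $8$. These are the Euler characteristics of the surfaces of types $\tilde D_4$ and $\tilde E_6$.
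\end{ex}

\begin{ex}
Let $g=0$ and $n=k=3$, and let $f$ be the total number of parts of $\bmu$ equal to $1$. Then $A_\bmu(q)=q-2+f$.
\begin{itemize}
\item For $\bmu=((2,1),(2,1),(3))$ we have $A_\bmu(1)=1$. The corresponding cover is the cubic Chebyshev polynomial.
\item For $\bmu=((2,1),(3),(3))$ we have $A_\bmu=q-1$. There are three rooted hypermaps on the projective plane.
\item For $\bmu=((3),(3),(3))$ we have
$$\bar A_\bmu=q-2+\frac3{[3]_q}=\frac{(q-1)^2(q+1)}{[3]_q}\,.$$
The leading coefficient $2/3$ comes from three rooted hypermaps on the Klein bottle and one on the torus.
\end{itemize}
\end{ex}

\begin{ex}
For an elliptic curve without marked points $A_n(1,\sigma)=w_1$ for all $n$. Corollary \ref{cor:Chern} gives the known Euler characteristic $\chi(K_n)=n^4\sum_{r\mid n}1/r$.
\end{ex}

\end{document}
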